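# Non-algebraic equilibrium crystal shapes of the triangular and square lattice $Q$-state Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujimoto and Otsuka proposed that point group symmetry fixes the asymptotic correlation function of the $Q$-state Potts model, so that its equilibrium crystal shape is an algebraic curve of genus 1 for every $Q$. We show that this is exact only for $Q=2$. For every real $Q>0$ with $Q\neq2$, including bond percolation, the shape obtained from the triangular or square lattice lies on no algebraic curve of any degree or genus, at all but countably many high temperatures. For the square lattice with $Q\ge1$, the conclusion extends to the whole disordered phase. The proof continues the shape through the two-particle band of the transfer matrix and finds a transcendental series in the three-particle band. We also calculate the leading correction to the minimal form for $C_{6v}$, which is proportional to $Q-2$.

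## I. INTRODUCTION

Wulff's construction [1] gives the equilibrium crystal shape (ECS) once the interfacial tension is known in all directions. In planar Potts models, duality turns this tension into the inverse of the anisotropic correlation length (ACL) of the disordered phase on the dual lattice. For Ising models the ECS is known exactly, and it is an algebraic curve in the exponentials of the coordinates [2–4]. Algebraic curves were later obtained for $Q>4$ at the first-order transition [5,6].

To be specific, write the sites as ${\bf r}=n_1{\bf e}_1+n_2{\bf e}_2$. The unit vectors ${\bf e}_1,{\bf e}_2$ make an angle $\pi/3$ on the triangular lattice and $\pi/2$ on the square lattice. For the bond energy $-J(2\delta-1)$, set

$$w=\frac{e^{2J/k_{\rm B}T}-1}{e^{2J/k_{\rm B}T}+Q-1}.\tag{1.1}$$

Let $G({\bf r})$ be the probability that the origin is connected to ${\bf r}$ in the random-cluster model with free boundary conditions. For integer $Q\ge2$, this is the spin correlation function. By the ECS we mean the boundary of the convex set

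$$\mathcal W=\text{closure of }\Big\{\boldsymbol\tau:\ \sum_{\bf r}G({\bf r})e^{\boldsymbol\tau\cdot{\bf r}}<\infty\Big\}.\tag{1.2}$$

The support function of $\mathcal W$ is the inverse ACL $1/\xi$ [7]; for $Q<1$ we take this as the definition of $\xi$. The triangular lattice thus gives the crystal of the honeycomb lattice model. We put $z_j=e^{\boldsymbol\tau\cdot{\bf e}_j}$, and say that the ECS *has degree at most $d$* if a nonzero polynomial in $z_1,z_2$ of degree at most $d$ vanishes on it.

Fujimoto and Otsuka argued that the eigenvalues of the transfer matrix and the shift operator are elliptic functions of one parameter, whether or not the model is solvable. They obtained a three-parameter asymptotic form for $C_{4v}$ [8] and a two-parameter minimal form for $C_{6v}$ [9]. The minimal form gives the ECS

$$\Omega(z_1,z_2)\equiv z_1+z_2+\frac{z_1}{z_2}+\frac1{z_1}+\frac1{z_2}+\frac{z_2}{z_1}=\text{const}.\tag{1.3}$$

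Equation (1.3) is exact for $Q=2$ [3,4,9]. For $Q=1,3,4$, the minimal form fits Monte Carlo data to about five digits [9].

Rigorous results for general $Q$ concern regularity. The ECS is analytic and strictly convex [7]. On the square lattice with $Q\ge1$, D'Alimonte and Gassmann recently proved that it depends analytically on the temperature throughout the disordered phase [10]. They deduced that it is not a circle, except possibly at isolated temperatures. To our knowledge, whether it is algebraic has remained open for every $Q\ne2$.

In this paper we prove the following statements for real $Q>0$, $Q\ne2$.

**(I)** *On both lattices there is $w_0(Q)>0$ such that, for each $d$, the ECS has degree at most $d$ for only finitely many $w\in(0,w_0]$. Hence it lies on no algebraic curve for all but countably many $w\in(0,w_0]$.*

**(II)** *On the square lattice with $Q\geq1$, the ECS lies on no algebraic curve for all but countably many $T>T_{\rm C}(Q)$.*

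**(III)** *On the triangular lattice, let $\xi_{\rm row}$ and $\xi_{\rm diag}$ be the ACLs along ${\bf e}_1$ and ${\bf e}_1+{\bf e}_2$, in units of the bond length. Then*

$$2\cosh\frac1{\xi_{\rm row}}+4\cosh\frac1{2\xi_{\rm row}}-4\cosh\frac{\sqrt3}{2\xi_{\rm diag}}-2=\frac{Q-2}{4}\,w+O(w^{3/2}).\tag{1.4}$$

The minimal form requires the left-hand side of Eq. (1.4) to vanish.

Our strategy starts from the renewal equation of Ornstein–Zernike theory [7,11,12] and the particle bands of the high-temperature transfer matrix [13]. For $Q\ne2$, one particle can turn into two, and its band enters the two-particle band; a related effect is known in $\mathbb Z_n$ spin chains [14]. We sum the two-particle processes exactly and follow the curve to the scale of the three-particle band. An algebraic equation would survive this continuation, but we find a transcendental coefficient there. The idea of testing solvability on the coefficients of a partly resummed series is due to Guttmann and Enting [15]; also see Ref. [16]. Their test needs anisotropic couplings, whereas our couplings stay isotropic.

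The rest of the paper is arranged as follows. Section II derives a necessary condition for algebraicity. Section III shows that the condition fails, and proves (I) and (III). Section IV proves (II) and discusses the results. Appendixes A and B contain the transfer matrix calculations and the transcendence proof.

## II. ASYMPTOTIC CORRELATION FUNCTIONS AT HIGH TEMPERATURES

We fix $Q>0$, and constants may depend on $Q$. The site ${\bf r}$ lies in row $\ell=n_1+n_2$ at horizontal position $y=(n_1-n_2)/2$. The bonds between two successive rows form a *layer*, and each of them changes $y$ by $\pm\frac12$. The triangular lattice also has horizontal bonds. We put $h=1$ for the triangular lattice and $h=0$ for the square lattice, and write

$$z_1=z\kappa,\qquad z_2=z/\kappa,\qquad c=\kappa+\kappa^{-1},\qquad e^{\boldsymbol\tau\cdot{\bf r}}=z^\ell\kappa^{2y}.\tag{2.1}$$

### A. Equation for the crystal shape

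Give each bond its own variable $w_e$. The random-cluster model is a gas of disjoint connected subgraphs. A subgraph with $n$ independent circuits has activity $Q^n\prod_e w_e/(1-w_e)$. By the cluster expansion [17], connection probabilities of up to four sites are analytic and bounded in a polydisc $|w_e|\le\varepsilon$, uniformly in the volume.

The coefficient of a monomial $\prod_e w_e^{m_e}$ of degree $|m|$ is therefore at most $C^{|m|}$ in modulus. It is a polynomial in $Q$, and it can be calculated on the graph formed by the bonds with $m_e>0$. In $G({\bf r})$, this graph must be connected and contain both end points. The number of terms of degree $|m|$ thus grows at most exponentially.

We call the degree of a monomial in the bonds of a layer the *load* of that layer. A layer of load one is crossed by a bridge $e$. If $e$ separates the end points, $G$ is $w_e$ times the correlation functions on its two sides. Otherwise $G$ does not depend on $w_e$. Cutting at all layers of load one gives

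$$\sum_{\bf r}G({\bf r})z^\ell\kappa^{2y}=G_0+\frac{wzc\,B^2}{1-wzc\,N}.\tag{2.2}$$

Here $G_0$ collects the terms with $\ell<0$ and the terms with no layer of load one, and $B$ generates the two end pieces. The function $N$ generates the intermediate pieces. It is the sum over $\ell\ge0$ of the correlation across the strip of rows $0,\dots,\ell$, keeping only the monomials in which every load is at least two.

Suppose that $\kappa>0$, $\kappa^{\pm2}\le2w^{-1/2}$ and $|wzc|\le2$. In a term of $G_0$, $B$ or $N$ with $\ell\ge0$, choose a self-avoiding path between the end points. Let it have $\ell+j$ upward, $j$ downward and $k$ horizontal steps. A separating layer that it crosses downward $j'$ times has load at least $\max(2,2j'+1)\ge2+j'$. Hence $|m|\ge2\ell+j+k$, and

$$|w^{|m|}z^\ell\kappa^{2y}|\le w^{|m|}(2/w)^\ell(2w^{-1/2})^{j+k}\le(2\sqrt w)^{|m|}.\tag{2.3}$$

The final bound also holds for $\ell<0$ if $|z_1|,|z_2|\ge1$.

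For small $w$ the three series therefore converge, and $B,N=1+O(\sqrt w)$. By Rouché's theorem, the equation

$$wzc\,N=1\tag{2.4}$$

has exactly one root $z$ in the disc $|wzc|<2$. This root is positive and has $z_1,z_2>1$. It is a pole of Eq. (2.2), so it is the radius of convergence of the sum over $\ell\ge0$. Thus Eq. (2.4) is the equation of the ECS in this range of $\kappa$.

### B. Continuation through the two-particle band

Introduce

$$X=w^2z,\quad Y=w^3z,\quad v=\frac1{wz},\quad u=\frac1X,\qquad\text{so that}\quad w=Xv=Yu.\tag{2.5}$$

Layers of load two and three have weights $X$ and $Y$, respectively. In Appendix A 1 we cut at the layers of load two and obtain the identity of formal series

$$N=\big[({\bf A}-X{\bf M})^{-1}\big]_{00}.\tag{2.6}$$

The matrices act on sequences $(\phi_b)_{b\ge0}$. The index $b=0$ stands for one particle, and $b\ge1$ for two particles at distance $b$. We have

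$$({\bf M}\phi)_0=(Q-2)\phi_1,\qquad({\bf M}\phi)_b=\phi_{b-1}+c\phi_b+\phi_{b+1}\quad(b\ge1).\tag{2.7}$$

The matrix ${\bf A}$ is a power series in $Y$ and $w$ with constant term $1$. Each coefficient has entries polynomial in $c$ and is *quasi-Toeplitz*: it differs from a banded Toeplitz matrix in finitely many entries.

Introduce a variable $\rho$ by

$$u=c+\rho+\rho^{-1},\tag{2.8}$$

and let $\mathcal R=\mathbb C[c,\rho^{\pm1},(1-\rho^2)^{-1}]$. We call a sequence over $\mathcal R$ *outgoing* if, for large $b$, it equals $\rho^b$ times a polynomial in $b$. Quasi-Toeplitz matrices preserve this property.

For outgoing $g$ and prescribed $\phi_0$, the equations

$$(\rho+\rho^{-1})\phi_b-\phi_{b-1}-\phi_{b+1}=g_b\qquad(b\ge1)$$

have exactly one outgoing solution. Indeed, the left-hand side sends $b^k\rho^b$ to $[k(\rho^{-1}-\rho)b^{k-1}+\cdots]\rho^b$. This determines the tail of $\phi$ up to a multiple of $\rho^b$. Backward recursion gives the other entries, and $\phi_0$ fixes the multiple.

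Solving order by order in $Y$ and $w$, we obtain a unique $\phi$ with outgoing coefficients and a unique $S\in\mathcal R[[Y,w]]$ such that

$$(u{\bf A}-{\bf M})\phi=(S,0,0,\dots),\qquad\phi_0=1.\tag{2.9}$$

We use two branches of Eq. (2.8). On the first, $\rho=X+O(X^2)$. At each order in $Y$ and $w$, the entries of $\phi$ are then Laurent series in $X$ with a common bound on the pole order. We may therefore apply the formal inverse of ${\bf A}-X{\bf M}$ to Eq. (2.9), which gives $XSN=1$. Equation (2.4) becomes

$$c=wS.\tag{2.10}$$

On the second branch, $\rho={\rm i}+\cdots$ is a power series in $u$ and $c$. After the substitution $w=Yu$, Eq. (2.10) has a unique solution in $\mathbb C[[Y,u]]$ of the form

$$c=Yu\,\big[S_0(Y)+S_1(Y)u+S_2(Y)u^2+\cdots\big].\tag{2.11}$$

We will not need convergence of this series.

### C. A necessary condition for algebraicity

Choose $w_0$ so small that the estimates of Sec. II A and of the next paragraph hold for $|w|<2w_0$. We prove the following criterion:

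*If the ECS has degree at most $d$ for infinitely many $w\in(0,w_0]$, then every $S_j(Y)$ is algebraic over $\mathbb C(Y)$.*

First, $N$ is a power series in $X$ and $w$ with coefficients polynomial in $c$. It converges for $|c|\le5$ and small $|X|,|w|$. Equation (2.4) reads $c=v/N$, so it has an analytic solution $c(v,w)=v+O(w)$ for $|v-3|<\frac12$. For real $v$ and $w>0$, this solution describes an arc of the ECS. Its Taylor coefficients in $w$ are Laurent polynomials in $v$.

Suppose that a polynomial of degree at most $d$ vanishes on the ECS. Multiply it by its image under $z_1\leftrightarrow z_2$. The product is a polynomial in $z_1+z_2=c/(wv)$ and $z_1z_2=(wv)^{-2}$. Hence the functions $v^jc(v,w)^k$ with $0\le j,k\le4d$ are linearly dependent at that value of $w$.

Consider the matrix of Taylor coefficients of these functions at $v=3$. Its maximal minors are analytic in $w$. If they vanish at infinitely many points of $(0,w_0]$, they vanish identically. Linear algebra over the meromorphic germs at $w=0$ then gives a nonzero polynomial $\Phi$, with coefficients in $\mathbb C[[w]]$, such that $\Phi(v,c)=0$ in $\mathbb C((v))[[w]]$.

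Second, we transport this relation along the injective ring homomorphisms

$$\begin{aligned}\mathbb C((v))[[w]]&\leftarrow\mathbb C[[X,v]]\rightarrow\mathbb C((X))[[w]]\leftarrow\mathbb C(\rho_0)[[w]]\\&\rightarrow\mathbb C((u))[[w]]\leftarrow\mathbb C[[Y,u]]\rightarrow\mathbb C((Y))[[w]].\end{aligned}\tag{2.12}$$

In the middle ring, $u=\rho_0+\rho_0^{-1}$ and $Y=w/u$. The two maps leaving it are the expansions $\rho_0=X+\cdots$ and $\rho_0={\rm i}+O(u)$. The other maps are the substitutions of monomials given by Eq. (2.5).

Each ring contains $w$, $v$ and a distinguished element $c$. In the first three rings, $c$ is the unique formal solution of $c=v/N$. In the middle ring, Eqs. (2.8) and (2.10) have a unique solution with $c=O(w)$ and $\rho=\rho_0+O(w)$, because $1-\rho_0^{-2}\ne0$. This solution remains unique in the two adjacent rings. Its images there are therefore the solution of $c=v/N$ and the series (2.11), respectively.

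Injectivity now carries $\Phi(v,c)=0$ from one end of (2.12) to the other. In the last ring, $v=w^2/Y$ and

$$c=\sum_{j\ge0}w^{j+1}Y^{-j}S_j(Y).$$

This series is thus algebraic over $\mathbb C(Y)((w))$.

Finally, if $\sum_j c_jw^j$ is algebraic over $k((w))$ for a subfield $k$ of its coefficient field, then every $c_j$ is algebraic over $k$. To see this, normalize the equation so that its coefficients lie in $k[[w]]$ and are not all divisible by $w$. Setting $w=0$ shows that $c_0$ is algebraic. Then repeat with $k(c_0)$ and $\sum_j c_{j+1}w^j$. This proves the criterion.

## III. ANALYSES OF THE $Q$-STATE POTTS MODEL

We now calculate $S_1$ and, for $Q=3$, also $S_2$. Until Sec. III C, everything is expanded in $Y$ and $u$ along the solution (2.11). Thus $c,w=O(u)$ and $\kappa,\rho={\rm i}+O(u)$. Each coefficient of an outgoing sequence is, for large $b$, a polynomial times ${\rm i}^b$. The sign $\doteq$ means equality up to a polynomial in $Y$.

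We identify a sequence with the function

$$\phi(y_1,y_2)=\kappa^{y_1+y_2}\phi_{y_2-y_1},\qquad y_1\le y_2,\tag{3.1}$$

where $\phi(y,y)$ is the one-particle value. At $u=0$, Eq. (2.9) has the solution $\phi^0_b={\rm i}^b$. Equivalently, $\phi^0(y_1,y_2)=f(y_2)$ with $f(y)=e^{{\rm i}\pi y}$.

A three-particle function $\Theta(x_1,x_2,x_3)$ is defined for $x_1<x_2<x_3$. It is zero when two arguments coincide, and a common shift by $\frac12$ multiplies it by $\kappa$. Put $p=x_2-x_1$ and $q=x_3-x_2$, and let $[\,\cdot\,]$ denote an indicator. With all signs summed independently, define

$$\begin{aligned}t\Theta&=\textstyle\sum_\pm\Theta(x_1\pm\frac12,x_2\pm\frac12,x_3\pm\frac12),&U&=(1-Yt)^{-1},\\ L\phi&=[p=1]\textstyle\sum_\pm\phi(x_1+\frac12,x_3\pm\frac12),&L^*\Theta&=\textstyle\sum_\pm\Theta(y_1-\frac12,y_1+\frac12,y_2\pm\frac12),\\ R\phi&=[q=1]\textstyle\sum_\pm\phi(x_1\pm\frac12,x_2+\frac12),&R^*\Theta&=\textstyle\sum_\pm\Theta(y_1\pm\frac12,y_2-\frac12,y_2+\frac12).\end{aligned}\tag{3.2}$$

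The operator $t$ moves three nonintersecting walkers. The operators $L$ and $R$ split the left and the right particle. A star denotes the transposed kernel, and $L^*\Theta$ and $R^*\Theta$ have no one-particle component.

At $u=0$ we also need

$$\alpha=[p=1]f(x_3),\qquad\beta=[q=1]f(x_1),\qquad\gamma=[q=1]f(x_2+\tfrac12),\tag{3.3}$$

$$\Lambda(\Theta)=\sum_{q\ge1}\Theta(-\tfrac12,\tfrac12,\tfrac12+q).\tag{3.4}$$

Appendix B proves that *both $\Lambda(U\gamma)$ and $\Lambda(U\alpha)$ are transcendental over $\mathbb C(Y)$.*

For outgoing sequences, define the bilinear form

$$\langle\psi,\phi\rangle=\psi_0\phi_0+(Q-2)\sum_{b\ge1}\psi_b\phi_b.\tag{3.5}$$

At each order, the terms of the sums in Eqs. (3.4) and (3.5) will eventually be an alternating sign times a polynomial. We define these sums by Abel summation, which is linear and permits shifts of the index.

At $u=0$ we have

$$L\phi^0=0,\qquad R\phi^0=2\gamma,\qquad\langle\phi^0,L^*\Theta\rangle=2(Q-2)\Lambda(\Theta),\qquad\langle\phi^0,R^*\Theta\rangle=0.\tag{3.6}$$

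The first two identities are immediate. The third follows from ${\rm i}^b(L^*\Theta)_b=(L^*\Theta)(0,b)$. For the fourth, put $\theta(x)=\Theta(-x,-\frac12,\frac12)$. Then

$${\rm i}^b(R^*\Theta)_b=(-1)^b\big[\theta(b-\tfrac12)+\theta(b+\tfrac12)\big],$$

and the sum telescopes to zero because $\theta(\frac12)=0$. This step requires $\theta$ to be eventually polynomial at each order. That holds in every use below, where $\Theta$ arises from $R\psi$, with $\psi$ outgoing, through local translation-invariant operators.

### A. Potts model with $Q\ne2,3$

By Appendix A 2, at $u=0$

$${\bf A}=1-Y{\bf A}_1-Y^2\big[(Q-2)(L^*UL+R^*UR)+(Q-3)(L^*UR+R^*UL)\big],\tag{3.7}$$

where ${\bf A}_1$ does not depend on $Y$. Pair Eq. (2.9) with $\phi^0$ and use $\sum_{b\ge1}{\rm i}^b(\phi_{b-1}+\phi_{b+1})={\rm i}-\phi_1$. This gives

$$S=-{\rm i}(Q-2)+u\langle\phi^0,{\bf A}\phi\rangle-c(Q-2)\sum_{b\ge1}{\rm i}^b\phi_b.\tag{3.8}$$

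Hence $S_0=-{\rm i}(Q-2)$, and the last term contributes only a multiple of $Y$ to $S_1$. By Eq. (3.6), only $L^*UR$ survives among the four products in Eq. (3.7). Therefore

$$S_1\doteq-4(Q-2)(Q-3)\,Y^2\Lambda(U\gamma).\tag{3.9}$$

This series is transcendental, so the criterion of Sec. II C proves (I) for $Q\ne2,3$.

### B. Potts model with $Q=3$

For $Q=3$, Eq. (3.9) shows that $S_1$ is a polynomial, and we go one order further. Now $c=-{\rm i}w+O(u^2)$. The adjoint of a quasi-Toeplitz matrix for the form (3.5) is its transpose.

Appendix A 3 shows that, modulo $u^2$,

$${\bf A}=\hat{\bf A}-{\bf W},\qquad{\bf W}=F^*UF+(F^*UF)^{\rm T}+wY^2\!\!\sum_{Z,Z'\in\{L,R\}}\!\!Z^*UV_{ZZ'}UZ'.\tag{3.10}$$

All these terms have quasi-Toeplitz coefficients. The matrix $\hat{\bf A}$ is symmetric and polynomial in $Y,w,c$. At $u=0$, its rows $b\ge2$ are those of the identity. The $V_{ZZ'}$ are local operators, and $F=YL+O(u)$. For $\psi=\phi^0+O(u)$,

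$$F\psi=YL\psi+Y(c+{\rm i}w)\beta+hw(2\alpha+\beta)+O(u^2).\tag{3.11}$$

Moreover,

$$V_{LR}\Theta=Y[p=1]\,\Theta(x_1+\tfrac12,x_3-\tfrac12,x_3+\tfrac12).\tag{3.12}$$

Let $\hat\phi,\hat S$ solve Eq. (2.9) with $\hat{\bf A}$ in place of ${\bf A}$, for the same series $c$. Since $S_0$ and $S_1$ are polynomials in $Y$, so are the coefficients of $\hat S$ through order $u^2$. Pairing Eq. (2.9) with $\hat\phi$ and using the symmetry of $u\hat{\bf A}-{\bf M}$, we obtain

$$S=\hat S-u\langle\hat\phi,{\bf W}\phi\rangle+O(u^3).\tag{3.13}$$

Write $\phi=\hat\phi+u\chi+O(u^2)$ and $\Psi=YUR\phi^0$. Subtracting the equations for $\phi$ and $\hat\phi$ gives

$$\chi_0=0,\qquad\chi_{b-1}+\chi_{b+1}=-Y(R^*\Psi)_b\quad(b\ge1).\tag{3.14}$$

Equations (3.6) and (3.10) then give

$$\langle\hat\phi,{\bf W}\phi\rangle=2\langle\hat\phi,F^*UF\hat\phi\rangle+2uY^2\Lambda\big(U(L\chi+V_{LR}\Psi)\big)+O(u^2).\tag{3.15}$$

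The second term vanishes. To prove this, define for $y_2-y_1\in\{\frac12,\frac32,\dots\}$

$$\eta(y_1,y_2)=\sum_\pm\chi(y_1,y_2\pm\tfrac12)+Y\Psi(y_1,y_2-\tfrac12,y_2+\tfrac12).$$

Equation (3.14) says that $\sum_\pm\eta(y_1\pm\frac12,y_2)=0$. Thus $\eta(-x,0)$ changes sign when $x$ increases by one. On the other hand, each coefficient of $\eta(-x,0)$ is eventually polynomial in $x$, because $\chi$ and $\phi^0$ are outgoing. Hence $\eta=0$, and

$$L\chi+V_{LR}\Psi=[p=1]\,\eta(x_1+\tfrac12,x_3)=0.$$

For the first term of Eq. (3.15), note that $\hat\phi_{b-1}+c\hat\phi_b+\hat\phi_{b+1}=u\hat\phi_b+O(u^2)$ for $b\ge2$. Uniqueness of outgoing solutions gives $\hat\phi_b=a\rho^b+O(u^2)$ for $b\ge1$, with $a=1+O(u)$. Equation (2.8) can be written as

$$u=\frac{(1+\rho\kappa)(\rho+\kappa)}{\rho\kappa},$$

so $1+\rho\kappa={\rm i}u/2+O(u^2)$. Modulo $u^2$, it follows that

$$L\hat\phi=[p=1]\,(1+\rho\kappa)f(x_3-\tfrac12)=\frac u2\,\alpha,\qquad F\hat\phi=w\big[(\tfrac12+h)\alpha+h(\alpha+\beta)\big].$$

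The first term of Eq. (3.15) is therefore $4Y\Lambda(UF\hat\phi)+O(u^2)$. By Eq. (B1), $t(\alpha+\beta)=0$, so $\alpha+\beta$ contributes only a polynomial. We conclude that

$$S_2\doteq-2(1+2h)\,Y^2\Lambda(U\alpha).\tag{3.16}$$

This series is transcendental for both $h=0$ and $h=1$, which completes the proof of (I).

### C. Comparison with the minimal form

We return to the convergent expansion of Sec. II A, on the triangular lattice. We compare $N$ with its Ising value at the same $z,\kappa,w$.

Monomials supported on a tree have coefficients independent of $Q$. By Eq. (2.3), those of degree at least five contribute $O(w^{5/2})$ in total. On a circuit made of two paths with weights $a$ and $a'$,

$$G=\frac{a+a'+(Q-2)aa'}{1+(Q-1)aa'}.$$

In degree three, each of the bonds ${\bf e}_1,{\bf e}_2$ belongs to two triangles. In degree four with $\ell=2$, the only graph with a circuit is the rhombus ending at ${\bf e}_1+{\bf e}_2$. In degree four with $\ell=1$, a graph with a circuit has $|y|\le\frac32$ and contributes $O(w^{5/2})$. Thus

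$$N-N|_{Q=2}=(Q-2)\big[2w^3(z_1+z_2)+w^4z_1z_2\big]+O(w^{5/2}).\tag{3.17}$$

Near the ECS, $N=1+O(\sqrt w)$ and $z\,\partial_zN=O(\sqrt w)$. On the ECS, $w(z_1+z_2)=1+O(\sqrt w)$. At fixed $\kappa$, the root of Eq. (2.4) therefore differs from the Ising root by

$$\delta\ln z=-(Q-2)w^2(2+w^2z_1z_2)+O(w^{5/2}).$$

Between the two roots, $z\,\partial_z\Omega=w^{-1}[1+O(\sqrt w)]$. On the Ising ECS, $\Omega$ equals a constant $\Omega_2(w)$ by the exact result (1.3). For general $Q$, the ECS thus satisfies

$$\Omega(z_1,z_2)=\Omega_2(w)-(Q-2)\,w\,(2+w^2z_1z_2)+O(w^{3/2}),\tag{3.18}$$

uniformly for $\kappa^{\pm2}\le2w^{-1/2}$. This range contains the whole sector between ${\bf e}_1$ and ${\bf e}_2$.

The row and diagonal directions are reflection axes, so the ECS meets them at distances $1/\xi_{\rm row}$ and $1/\xi_{\rm diag}$. On the row axis, $z_1=z_2^2=e^{1/\xi_{\rm row}}$ and $w^2z_1z_2=O(\sqrt w)$. On the diagonal axis, $z_1=z_2=e^{\sqrt3/(2\xi_{\rm diag})}$ and $w^2z_1z_2=\frac14+O(\sqrt w)$. Subtracting the two values of Eq. (3.18) proves (III).

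## IV. DISCUSSION AND SUMMARY

We showed that an algebraic ECS forces all coefficients in Eq. (2.11) to be algebraic functions. For every $Q\ne2$, Eq. (3.9) or Eq. (3.16) exhibits a transcendental one. The factor $Q-2$ in Eq. (2.7), which couples one particle to two, is what separates the Ising model from the others.

### A. Whole disordered phase of the square lattice

D'Alimonte and Gassmann [10] proved that, on the square lattice with $Q\ge1$, the radius of $\mathcal W$ in any fixed direction is real analytic in $T$ for $T>T_{\rm C}(Q)$. We use this in the manner of their rigidity principle.

Fix $d$, and let $n$ be the number of monomials in $z_1,z_2$ of degree at most $d$. By (I), there is a temperature at which these monomials are linearly independent on the ECS. At that temperature, choose $n$ points of the ECS at which the determinant of the monomials is nonzero.

Now keep the directions of these points fixed and vary $T$. The determinant is analytic and not identically zero, so its zeros are isolated. It vanishes whenever the ECS has degree at most $d$. Taking the union over $d$ proves (II).

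### B. Consequences for the elliptic forms

Two elliptic functions with common periods satisfy a polynomial equation, as do any two meromorphic functions on a compact Riemann surface. By (I), no such parametrization gives the ECS over a high-temperature interval when $Q\ne2$. Adding more sn factors to the forms of Refs. [8,9], or raising the genus, cannot make them exact. Any family of bounded degree, including the three-parameter form for $C_{4v}$, fails at *every* sufficiently high temperature.

The minimal form nevertheless remains a good approximation. By Eq. (3.18), its error in $1/\xi$ is $O(w^2)$. At high temperatures and given $\xi_{\rm row}$, it underestimates $\xi_{\rm diag}$ for $Q>2$ and overestimates it for $Q<2$. The fitting residuals of Ref. [9], attributed there to the second band, show the same sign pattern. We have not compared magnitudes.

Two questions remain open. We have not excluded a countable set of temperatures at which the ECS is algebraic. We have also proved (II) only for the square lattice, because Ref. [10] treats hypercubic lattices. The argument of Sec. IV A would apply to the triangular lattice once the corresponding analyticity theorem is available.

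## APPENDIX A: TRANSFER MATRICES

We take $Q\ge3$ to be an integer. Each coefficient in Eqs. (2.6) and (3.7) is a polynomial in $Q$, so these identities then hold for all $Q>0$.

### 1. Layers of load two

Represent the colors by vectors $s\in\mathbb R^{Q-1}$ with $s\cdot s'=Q\delta_{ss'}-1$. The bond weight is $1+w\,s\cdot s'$, and $G=\langle s_{\bf o}\cdot s_{\bf r}\rangle/(Q-1)$.

Let $\mathcal H$ be the space of vector-valued functions of the spins of a row that transform like $s$ under color permutations. Its scalar product is given by the uniform average $\mathbb E$. Then $\mathcal H=\bigoplus_{n\ge1}\mathcal H_n$, where $\mathcal H_n$ is spanned by functions of $n$ spins with zero mean in each. The standard representation occurs once in its tensor square. Hence $\mathcal H_1$ and $\mathcal H_2$ have the orthogonal bases

$$O_y=s_y,\qquad O_{yy'}=\mathbb E_s\big[s\,(s\cdot s_y)(s\cdot s_{y'})\big]\quad(y<y').\tag{A1}$$

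Their squared norms are $Q-1$ and $(Q-1)(Q-2)$. The identity $(s\cdot s')^2=(Q-2)\,s\cdot s'+Q-1$ gives $O_{yy}=(Q-2)O_y$. Let $P$ be the projection onto $\mathcal H_1\oplus\mathcal H_2$.

Write the transfer operator of a layer as $\sum_kw^k\mathsf T_k$. The operator $\mathsf T_k$ involves only the spaces $\mathcal H_n$ with $n\le k$. A spin that occurs only once averages to zero, so

$$\mathsf T_1O_y=\sum_\pm O_{y\pm\frac12},\qquad\mathsf T_2O_y=O_{y-\frac12,y+\frac12},\qquad\mathsf T_2O_{yy'}=\sum_\pm O_{y\pm\frac12,y'\pm\frac12}.\tag{A2}$$

On coefficients of the form (3.1), $\mathsf T_1$ acts as $c$ on $\mathcal H_1$, and $\mathsf T_2$ acts as ${\bf M}$.

Fix a set of layers of a strip, and give them separate variables $w_j$. The correlation across the strip is a ratio of polynomials. Its numerator is divisible by every $w_j$, by color symmetry. Its denominator has no term of degree exactly one in any $w_j$. The coefficient of $\prod_jw_j^2$ is therefore that of the numerator, divided by the denominator at $w_j=0$. The latter is the product of the partition functions of the separated strips. Consequently,

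$$N=\big[{\bf K}+{\bf K}(X{\bf M}){\bf K}+{\bf K}(X{\bf M}){\bf K}(X{\bf M}){\bf K}+\cdots\big]_{00}.\tag{A3}$$

Here ${\bf K}$ is a sum over strips of $\ell\ge0$ layers, keeping only the monomials in which every load is at least three. Its entries are sums of the normalized correlations $\langle O\cdot O'\rangle/\|O\|^2$ between the bottom and top rows. The weight is $z^\ell\kappa^{2y}$, where $y$ is the displacement of the midpoint.

For bottom sites $1,2$ and top sites $3,4$, these correlations are the random-cluster expressions

$$\Pr(13),\qquad(Q-2)\Pr(134),\qquad\Pr(123),\qquad(Q-2)\Pr(1234)+\Pr(13|24)+\Pr(14|23).\tag{A4}$$

A bar separates distinct clusters. Equation (A4) defines ${\bf K}$ for all $Q>0$.

Since $w^{|m|}z^\ell=Y^\ell w^{|m|-3\ell}$, the matrix ${\bf K}$ is a power series in $Y,w$ with constant term $1$. A given coefficient involves boundedly many bonds, so it is banded. At large separations only $\Pr(13|24)$ contributes, and it factorizes into two two-point functions. The coefficient is therefore quasi-Toeplitz. By reflection symmetry, its entries are polynomials in $c$. Quasi-Toeplitz matrices form an algebra, so ${\bf A}={\bf K}^{-1}$ has the same properties. Equation (A3) is then Eq. (2.6).

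### 2. Layers of load three and four

We calculate ${\bf A}$ up to terms of second order in $c$ and $w$. For a given coefficient, we may close the rows into sufficiently long rings and expand the numerator and denominator separately.

Any product of layer operators, row weights and projections onto the $\mathcal H_n$ that begins and ends with $P$ is translation invariant. It also has finite range, because color symmetry requires bonds joining a bottom particle to a top particle. Its entries are thus Laurent polynomials in $\kappa$, and each $\mathsf T_1$ in the product gives a factor $c$.

Every nonconstant term of the partition function, and hence of its inverse, contains a circuit. The circuit either passes twice through each of two layers, or passes twice through one layer and uses a horizontal bond. In such a layer, either the numerator has load one, which gives a factor $c$, or the total load is at least four, which gives a factor $w$. A horizontal bond also gives a factor $w$.

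We may therefore replace the denominator by $1$. To first order,

$${\bf K}=P(1-\mathsf T)^{-1}P,\qquad\mathsf T=Y\mathsf T_3+w\mathsf V,\qquad\mathsf V=Y\mathsf T_4+h\mathsf D,\tag{A5}$$

where $\mathsf D=\sum_ys_y\cdot s_{y+1}$. The operator $\mathsf V$ occurs at most once, so only $\mathcal H_1,\mathcal H_2,\mathcal H_3$ enter.

The block of $\mathsf T_3$ from $\mathcal H_1$ to $\mathcal H_3$ is one hop together with the creation of an adjacent pair. It equals $\mathsf T_1$ followed by the corresponding block of $\mathsf D$. This block and its transpose therefore carry a factor $c$. We call these two blocks and $w\mathsf V$ *small*, and we drop products with two small factors. All other blocks move particles by bounded distances. The remaining products thus have finitely many intermediate configurations and do not depend on the length of the ring.

On $\mathcal H_3$, the operator $\mathsf T_3$ acts as $t$ on the positions and leaves the function of the three spins unchanged. Block inversion of Eq. (A5) now gives, to first order,

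$${\bf A}=1-P\mathsf TP-P\mathsf TP_3\,(U+wU\mathsf VU)\,P_3\mathsf TP,\tag{A6}$$

where $P_3$ projects onto $\mathcal H_3$, and the middle $\mathsf V$ is compressed to that space.

The block of $\mathsf T_3$ from $\mathcal H_2$ to $\mathcal H_3$ splits one particle and moves the other. It equals $L\otimes g_L+R\otimes g_R$, where

$$g_L(s_1,s_2,s_3)=\mathbb E_{s,s'}\big[s\,(s\cdot s')(s'\cdot s_1)(s'\cdot s_2)(s\cdot s_3)\big]$$

and $g_R$ is its mirror image.

The average of $\prod s\cdot s'$ over the bonds of a graph is its flow polynomial. For $\|g_L\|^2=\|g_R\|^2$, the graph is a square with two opposite sides doubled, which gives $(Q-1)(Q-2)^2$. For the scalar product of $g_L$ and $g_R$, it is a tetrahedron, which gives $(Q-1)(Q-2)(Q-3)$. Dividing by $\|O_{yy'}\|^2$ and setting $c=w=0$ in Eq. (A6), we obtain Eq. (3.7).

### 3. Matrix elements for $Q=3$

Write the spins as cube roots of unity, so that $s\cdot s'=\sigma\bar\sigma'+\bar\sigma\sigma'$. Assign charge $+$ to $\sigma_y$ and charge $-$ to $\bar\sigma_y$. The monomials of total charge $+1$ modulo 3 form an orthonormal basis of $\mathcal H$, and each bond transports a charge $\pm$. Up to a common factor, $O_y$, $O_{yy'}$, $g_L$ and $g_R$ are $(+)$, $(--)$, $(++-)$ and $(-++)$.

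The remaining three-particle type, $(+-+)$, is coupled to $\mathcal H_1\oplus\mathcal H_2$ only by small blocks. It drops out of Eq. (A6).

Let $F$ be the $(++-)$ component of $P_3\mathsf TP$, and let $V_{ZZ'}$ be the block of $\mathsf V$ between the types $g_Z$ and $g_{Z'}$. The type $(++-)$ contributes $F^*UF$ to Eq. (A6), and the type $(-++)$ contributes its mirror image. Reflection and matrix transposition both act on $F^*UF$ by $\kappa\to\kappa^{-1}$. This gives Eq. (3.10), with $\hat{\bf A}=1-P\mathsf TP$.

The matrix $\hat{\bf A}$ is symmetric by reflection invariance. When $\mathsf T_3$ acts on two particles, one of them splits. The result has fewer than three particles only if the two were adjacent. Hence the rows $b\ge2$ of $P\mathsf T_3P$ vanish.

It remains to list the transitions from $(++-)$ at $x_1<x_2<x_3$. Under $\mathsf T_3$, all three particles hop by $\pm\frac12$. Under $\mathsf T_4$, two particles hop and the third splits into two particles of the opposite charge; using an empty site of the starting row would require five bonds. Charges arriving at the same site add. Under $\mathsf D$, a charge moves between adjacent sites.

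Table I lists all outcomes of types $(+)$, $(--)$ and $(-++)$. Its last column gives Eq. (3.11), and its sixth line gives Eq. (3.12).

TABLE I. Transitions from $(++-)$, with their values on $\psi=\phi^0+O(u)$ to the order needed.

| Operator | Condition | Process | Outcome | Value |
|---|---|---|---|---|
| $\mathsf T_3$ | $p=1$ | 1 and 2 merge | $(--)$ at $x_1+\frac12,\ x_3\pm\frac12$ | $L\psi$ |
| $\mathsf T_3$ | $q=1$ | 2 and 3 annihilate | $(+)$ at $x_1\pm\frac12$ | $c\beta$ |
| $\mathsf T_4$ | $p=1$ | 1 splits; one piece annihilates 2 | $(--)$ at $x_1-\frac12,\ x_3\pm\frac12$ | $0$ |
| $\mathsf T_4$ | $q=1$ | 1 splits; 2 and 3 annihilate | $(--)$ at $x_1-\frac12,\ x_1+\frac12$ | ${\rm i}\beta$ |
| $\mathsf T_4$ | $p=1$ | 2 splits; one piece annihilates 1 | $(--)$ at $x_2+\frac12,\ x_3\pm\frac12$, or $(+)$ if these coincide | $0$ |
| $\mathsf T_4$ | $p=1$ | 3 splits; 1 and 2 merge | $(-++)$ at $x_1+\frac12,\ x_3-\frac12,\ x_3+\frac12$ | enters $V_{LR}$ |
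| $\mathsf D$ | $p=1$ | 1 and 2 merge | $(--)$ at $x_1,x_3$ or at $x_2,x_3$ | $2\alpha$ |
| $\mathsf D$ | $q=1$ | 2 and 3 annihilate | $(+)$ at $x_1$ | $\beta$ |

The three lines with $q=1$ allow arbitrarily large $p$. However, they involve only $b\le1$, and $L^*t^n$ depends only on values with $p\le n+1$. To first order, all sums in $F^*UF$ are therefore finite, and its coefficients are quasi-Toeplitz.

## APPENDIX B: TRANSCENDENCE OF THE THREE-WALKER SERIES

Here $\kappa={\rm i}$. In $t\alpha$, the two steps of the third walker cancel unless one of them is blocked. The same holds for the first walker in $t\beta$. This leaves

$$t\alpha=-t\beta=[p=q=1]\,f(x_3+\tfrac12).\tag{B1}$$

Following Karlin and McGregor [18], we extend three-particle functions antisymmetrically, so that $t$ becomes the free three-walker operator. We restrict them to integer arguments and write $\Theta=\int\hat\Theta\,\zeta_1^{x_1}\zeta_2^{x_2}\zeta_3^{x_3}$. The integral is the normalized one over the torus $|\zeta_k|=1$, $\zeta_1\zeta_2\zeta_3=-1$. Define

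$$\lambda=-{\rm i}\prod_k(1+\zeta_k),\qquad\Delta=\prod_{j<k}(\zeta_k-\zeta_j),\qquad\delta_r=\prod_k(1-r\zeta_k).$$

On this torus, $\lambda$ is real and $\bar\Delta=-\Delta$. The operator $t$ is multiplication by $\lambda$.

For $0<r<1$, let $\gamma_r=r^{p-1}\gamma$ and $\Lambda_r(\Theta)={\rm i}\sum_{q\ge1}r^{q-1}\Theta(-1,0,q)$. Summing the geometric series gives

$$\hat\gamma_r={\rm i}\det\Big[\frac1{\bar\zeta_k-r},\,1,\,\bar\zeta_k\Big]_{k=1,2,3}=\frac{{\rm i}\Delta}{\delta_r},\qquad\widehat{t\alpha}=-{\rm i}\Delta,\qquad\Lambda_r(\Theta)=-\frac{\rm i}6\int\frac{\hat\Theta\,\Delta}{\delta_r}.\tag{B2}$$

The quantities $\Lambda(t^n\gamma)$ and $\Lambda(t^{n+1}\alpha)$ are finite sums, so we may let $r\to1$:

$$\Lambda(t^n\gamma)=-I_{n,2},\qquad\Lambda(t^{n+1}\alpha)=I_{n,1},\qquad I_{n,j}=\lim_{r\uparrow1}\frac16\int\frac{\lambda^n|\Delta|^2}{\delta_r^{\,j}}.\tag{B3}$$

The functions $\delta_r^{-j}$ converge as distributions. Indeed, $(1-r\zeta)^{-j}$ does so on the circle. At most two of the $\zeta_k$ equal $1$ at any point of the torus, and the angles of any two are coordinates. The limit has finite order, since the torus is compact. It equals the smooth function $\delta_1^{-j}$ wherever no $\zeta_k$ equals $1$.

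Write $\zeta_k=e^{{\rm i}\theta_k}$ with $|\theta_k|\le\pi$. Then $|\lambda|=8\prod_k\cos(\theta_k/2)$ and $\sum_k|\theta_k|\ge\pi$. The function $\ln\cos(\theta/2)$ is decreasing and strictly concave on $[0,\pi)$. Hence $|\lambda|\le\sqrt{27}$, with equality only at the two points $\theta_1=\theta_2=\theta_3=\pm\pi/3$.

Both maxima are nondegenerate. At each of them $\delta_1=-1$, and the leading term of $|\Delta|^2$ is the sextic form $\prod_{j<k}(\theta_k-\theta_j)^2$.

Split Eq. (B3) with a smooth cutoff around these two points. The outer part is a distribution of finite order applied to $\lambda^n$, so it is $O(\mu^n)$ for some $\mu<\sqrt{27}$. For even $n$, the two inner parts have the same sign. Laplace's method in two dimensions gives

$$I_{2n,j}\sim(-1)^jC\,27^n\,n^{-4},\qquad C>0.\tag{B4}$$

The exponent is the reunion exponent of three nonintersecting walkers [19].

A power series whose coefficients are asymptotic to $Ca^nn^{-k}$, with $C\ne0$ and $k$ a positive integer, is not algebraic [20]. The even and odd parts of an algebraic series are algebraic. Equations (B3) and (B4) therefore show that $\Lambda(U\gamma)$ and $\Lambda(U\alpha)$ are transcendental.
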